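\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{known}{Theorem M}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}
\newcommand{\eps}{\varepsilon}

\title[The pointwise Lipschitz selection theorem]{The pointwise Lipschitz selection theorem,\\ one point at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{54C65, 54C60}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Messerschmidt's theorem on continuous selections that are pointwise Lipschitz on a dense set. The proof is one application of Zorn's lemma to an order of Bishop--Phelps type. It needs no separated sets, no paracompactness and no estimates across scales. It also gives the sharp constant $\alpha$ in place of an arbitrary $\beta>\alpha$.
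\end{abstract}

\maketitle

\section{The known result and what is new}

Throughout, $(M,d)$ is a metric space, $X$ is a Banach space, $\alpha\ge0$, and $\varphi$ assigns to each $x\in M$ a nonempty closed convex set $\varphi(x)\subseteq X$. A \emph{selection} is a map $f\colon M\to X$ with $f(x)\in\varphi(x)$ for all $x$. Put
\[
\Lip f(b)=\limsup_{r\to0^+}\ \frac1r\,\sup_{d(x,b)\le r}\|f(x)-f(b)\|.
\]
The map $f$ is \emph{pointwise $\alpha$-Lipschitz on} $A\subseteq M$ if $\Lip f\le\alpha$ on $A$. The main theorem of Messerschmidt's paper \cite{Mes} is the following.

\begin{known}[{\cite[Theorem 3.4]{Mes}}]
Suppose that for every $b\in M$ and $y\in\varphi(b)$ there is a continuous selection $g$ with $g(b)=y$ and $\|g(x)-y\|\le\alpha\,d(x,b)$ for all $x$ in some neighbourhood of $b$. If $\varphi$ has a (bounded) continuous selection, then for every $\beta>\alpha$ it has a (bounded) continuous selection that is pointwise $\beta$-Lipschitz on a dense subset of $M$.
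\end{known}

The proof in \cite{Mes} is the only earlier one I know of. Later work on Lipschitz selections treats other settings, such as finite-dimensional values \cite{FS} or real-valued maps \cite{Gut}.

The contribution of this note is a simpler proof, which establishes a stronger statement.

\begin{theorem}\label{main}
Suppose that
\begin{itemize}
\item[(H)] for every $b\in M$ and $y\in\varphi(b)$ there is a continuous selection $g$ with $g(b)=y$ and $\Lip g(b)\le\alpha$.
\end{itemize}
Then for every continuous selection $f_0$ and every $\eps>0$ there is a continuous selection $f$ such that $\sup_{x\in M}\|f(x)-f_0(x)\|\le\eps$ and $\Lip f\le\alpha$ on a dense subset of $M$.
\end{theorem}

Theorem~\ref{main} contains Theorem~M: the hypothesis of Theorem~M implies (H), and $f$ is bounded whenever $f_0$ is. The constant $\alpha$ cannot be lowered, as $\varphi(x)=\{\alpha x\}$ on $M=X=\mathbb R$ shows.

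Two ideas are borrowed. Blending the current selection with one supplied by the hypothesis comes from \cite{Mes}. Orders of the form ``distance moved $\le$ drop in potential'' go back to Bishop and Phelps \cite{BP}; see also Br{\o}ndsted \cite{Br} and Ekeland \cite{Ek}. No theorem from these papers is used. The new ingredient is the potential, which is itself a function on $M$: the truncated squared distance to the set of points already treated.

\section{Proof of Theorem \ref{main}}\label{sec:proof}

For $f\colon M\to X$, write $|f|$ for the function $x\mapsto\|f(x)\|$. Inequalities between functions are meant pointwise. For $A\subseteq M$ put
\[
w_A(x)=\min\{\eps,\ \dist(x,A)^2\},\qquad w_\emptyset=\eps .
\]
The function $w_A$ is continuous, and it decreases as $A$ grows. For any maps $f,h\colon M\to X$,
\begin{equation}\label{key}
|h-f|\le w_A\quad\Longrightarrow\quad \Lip h\le\Lip f\ \text{ on }A.
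\end{equation}
Indeed, for $a\in A$ we have $h(a)=f(a)$, and so
\[
\|h(x)-h(a)\|\le\|f(x)-f(a)\|+d(x,a)^2 .
\]

Let $P$ be the set of pairs $(A,f)$, where $A\subseteq M$ and $f$ is a continuous selection with $\Lip f\le\alpha$ on $A$. Define
\[
(A,f)\preceq(B,h)\quad\Longleftrightarrow\quad A\subseteq B\ \text{ and }\ |h-f|\le w_A-w_B .
\]
This is a partial order; transitivity is the triangle inequality.

\medskip
\noindent\textbf{Step 1.} \emph{Every nonempty chain in $P$ has an upper bound.}

Index the chain increasingly as $(A_i,f_i)_{i\in I}$, and put $A=\bigcup_iA_i$. Since $\dist(x,A)=\inf_i\dist(x,A_i)$, the continuous functions $e_i=w_{A_i}-w_A$ decrease pointwise to $0$. For $j\ge i$ we have $|f_j-f_i|\le w_{A_i}-w_{A_j}\le e_i$. So for each $x$ the net $(f_i(x))_i$ is Cauchy in the complete set $\varphi(x)$. Its limit defines a selection $f$ with
\begin{equation}\label{limit}
|f-f_i|\le e_i=w_{A_i}-w_A\qquad(i\in I).
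\end{equation}
This $f$ is continuous at each $z\in M$. Indeed,
\[
\|f(x)-f(z)\|\le e_i(x)+\|f_i(x)-f_i(z)\|+e_i(z),
\]
and as $x\to z$ the right side tends to $2e_i(z)$, which is arbitrarily small for suitable $i$. By \eqref{key} and \eqref{limit}, $\Lip f\le\alpha$ on every $A_i$. Thus $(A,f)\in P$, and by \eqref{limit} it is an upper bound.

\medskip
\noindent\textbf{Step 2.} \emph{If $(A,f)\in P$ and $b\notin\overline A$, then $(A,f)\preceq(A\cup\{b\},h)$ for some pair $(A\cup\{b\},h)\in P$.}

The function $u=w_A-w_{A\cup\{b\}}$ is continuous and nonnegative, and $u(b)=w_A(b)>0$. By (H) there is a continuous selection $g$ with $g(b)=f(b)$ and $\Lip g(b)\le\alpha$. Put
\[
t=\min\Bigl\{1,\ \frac{u}{|g-f|+u(b)/2}\Bigr\},\qquad h=(1-t)f+tg .
\]
Since $t\colon M\to[0,1]$ is continuous and $\varphi$ has convex values, $h$ is a continuous selection. Moreover
\[
|h-f|=t\,|g-f|\le u=w_A-w_{A\cup\{b\}} .
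\]
This is the inequality required by $\preceq$, and by \eqref{key} it gives $\Lip h\le\alpha$ on $A$. The fraction in the definition of $t$ equals $2$ at $b$. Hence $h=g$ near $b$, and $\Lip h(b)\le\alpha$ as well.

\medskip
\noindent\textbf{Conclusion.} By Step 1 and Zorn's lemma, $P$ has a maximal element $(A,f)\succeq(\emptyset,f_0)$. By Step 2, $A$ is dense. Finally, $|f-f_0|\le w_\emptyset-w_A\le\eps$. \qed

\section{Comparison with the original proof}

The proof in \cite{Mes} has four parts.
\begin{enumerate}
\item Zorn's lemma gives a nested sequence of maximal $2^{-(n-1)}$-separated sets with dense union (Lemmas 2.4 and 2.5 there).
\item A sequence of selections is built by an induction with six conditions. Each stage corrects the selection at all the new points at once, using individually chosen radii, Stone's paracompactness theorem and a locally finite partition of unity (Lemma 3.2).
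\item The limit is estimated by matching each radius with a stage of the induction and passing through an auxiliary point of the dense set. This is where $\alpha$ becomes $\beta$ (proof of Theorem 3.4).
\item The estimate is transferred from open to closed balls (Lemma 2.7).
\end{enumerate}

In Section~\ref{sec:proof}, density follows directly from maximality, so no separated sets are needed. Only one point is corrected at a time, so the correction is an explicit convex combination of two maps. The inductive bookkeeping is replaced by the inequality $|h-f|\le w_A-w_B$, which is transitive and passes to limits. The only Lipschitz estimate is \eqref{key}. Beyond elementary facts about metric spaces, the only tool is Zorn's lemma, which the original proof also uses.

\section{Two complements}

This section is not needed for Theorem~\ref{main}. It shows that the shorter proof loses nothing used in the applications in \cite{Mes}.

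First, although Theorem~M asserts only density, its original proof identifies the dense set as a countable union of separated sets. Our argument allows any such set to be prescribed.

\begin{proposition}\label{prescribed}
Let $D=\bigcup_{n\ge1}D_n$, where each $D_n$ is closed and discrete in $M$; for example, $D$ may be any countable set. Assume \textup{(H)} for the points $b\in D$ only. Then for every continuous selection $f_0$ and every $\eps>0$ there is a continuous selection $f$ with $|f-f_0|\le\eps$ on $M$ and $\Lip f\le\alpha$ on $D$.
\end{proposition}

\begin{proof}
Every subset of $D_n$ is closed and discrete in $M$, so we may assume the $D_n$ are disjoint. Well-order $D$ by listing $D_1$ first, then $D_2$, and so on. The predecessors of any $b\in D$ then form a finite union of closed sets, which is closed.

Restrict $P$ to the pairs $(A,f)$ in which $A$ is an initial segment of $D$. A union of initial segments is an initial segment, so Step 1 and Zorn's lemma again give a maximal pair $(A,f)\succeq(\emptyset,f_0)$. Suppose $A\ne D$, and let $b$ be the first element of $D\setminus A$. Then $A$ is the set of predecessors of $b$, so $b\notin\overline A$, and Step 2 contradicts maximality.
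\end{proof}

If $D_n$ is a maximal $1/n$-separated set for each $n$, then $D$ is dense. If $M$ has no isolated points, $D$ is also meagre. This is the extra information used for the Bartle--Graves application in \cite[Theorem 5.2]{Mes}.

Second, the weaker hypothesis (H) holds, with no loss in the constant, whenever $\varphi$ is $\alpha$-Lipschitz for the Hausdorff distance. Here, as in \cite[Section 4]{Mes}, we use Michael's theorem \cite[Theorem $3.2''$]{Mic}: a lower semicontinuous map from a metric space to the nonempty closed convex subsets of a Banach space has a continuous selection. Lower semicontinuity of $\psi$ means that $\{x:\psi(x)\cap U\ne\emptyset\}$ is open for every open $U$.

\begin{proposition}\label{hausdorff}
Suppose that $\dist(y,\varphi(x))\le\alpha\,d(x,b)$ for all $b,x\in M$ and $y\in\varphi(b)$. Then \textup{(H)} holds, and $\varphi$ has a continuous selection that is pointwise $\alpha$-Lipschitz on a dense set. This selection can be taken bounded if $\varphi$ has a bounded continuous selection, and in particular if $M$ is bounded.
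\end{proposition}

\begin{proof}
Fix $b\in M$ and $y\in\varphi(b)$, and put $r(x)=\alpha\,d(x,b)+d(x,b)^2$. For $x\ne b$ the set
\[
\psi(x)=\{z\in\varphi(x):\|z-y\|<r(x)\}
\]
is nonempty and convex. Let $z\in\psi(x)$ and $x_n\to x$ in $M\setminus\{b\}$. The hypothesis gives $z_n\in\varphi(x_n)$ with $z_n\to z$, and then $z_n\in\psi(x_n)$ for large $n$. Thus $\psi$ is lower semicontinuous on $M\setminus\{b\}$. So is $x\mapsto\overline{\psi(x)}$, since a set and its closure meet the same open sets.

Let $g$ be a continuous selection of the latter map, and extend it by $g(b)=y$. Then $g$ is a selection of $\varphi$ with $\|g(x)-y\|\le r(x)$ on $M$. Hence $g$ is continuous at $b$ too, $\Lip g(b)\le\alpha$, and $g$ is bounded if $M$ is. This proves (H) and supplies a starting selection $f_0$. Now apply Theorem~\ref{main}.
\end{proof}

The hypothesis of Proposition~\ref{hausdorff} says, in the terminology of \cite{Mes}, that $\varphi$ is lower pointwise $(\alpha+\delta)$-Lipschitz for every $\delta>0$. So Corollaries 4.5 and 4.6 of \cite{Mes} also hold with $\beta=\alpha$.

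\end{document}
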